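\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\arabic*)}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\tX}{\widetilde{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setP}{\mathbb{P}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\setZ}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sw}{sw}

\begin{document}

\title{The End Curve Theorem beyond rational homology spheres}
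\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We extend the theory of splice-quotient singularities to links with
  positive first Betti number.  For trees of curves of arbitrary genus we
  give explicit splice equations, an exact criterion for their existence,
  and an End Curve Theorem.  For arbitrary resolution graphs we show that
  the End Curve Condition makes the divisorial filtration monomial, and we
  compute the cohomology of all natural line bundles from the reduced
  exceptional curve.  This leads to a form of the Seiberg--Witten Invariant
  Conjecture for first Betti number at least two, which we prove for these
  singularities: the Seiberg--Witten invariants of the link are the
  integrals of \(h^1\), with respect to the Euler characteristic, over
  components of the Picard variety of the exceptional curve.
\end{abstract}

\maketitle

\section{Introduction}

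\subsection{Results and applications}

The splice-quotient singularities of Neumann and Wahl are normal surface
singularities whose equations and main analytic invariants can be read off
from a resolution graph.  Their theory rests on four results.
\begin{itemize}
\item They exist when the graph satisfies the Monomial Condition
  \cite{NW05,Ok06}, and they are characterized by the End Curve Theorem
  \cite{NW10}; see also \cite{Br,Ok10}.
\item Their divisorial filtration is generated by monomials
  (Braun \cite{Br}).
\item The geometric genus and the cohomology of the natural line bundles
  are given by explicit formulas (Okuma \cite{Ok08}, N\'emethi \cite{Ne}).
\item They satisfy the Seiberg--Witten Invariant Conjecture of N\'emethi
  and Nicolaescu \cite{NN} (Braun and N\'emethi \cite{BN}).
\end{itemize}
All four require the link to be a rational homology sphere.  Otherwise
there is no finite universal abelian cover on which to write equations, the
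usual definition of natural line bundles breaks down, and the invariants
depend on the moduli of the exceptional curves.  Nagy and N\'emethi
\cite{NaNe} discuss these obstacles and overcome them for the Poincar\'e
series of cusps, as a model for further generalization.  Apart from their
work and Pinkham's description of weighted homogeneous singularities
\cite{Pi}, we know of no counterpart of the theory for other links.

In this article we extend all four results.  We formulate the End Curve
Condition for an arbitrary good resolution (Definition~\ref{def:ecc}).  It
holds for splice-quotients, for all weighted homogeneous singularities and
for all Du Bois singularities, including cusps.

Our first main result (Theorem~\ref{th:ect}) concerns trees of curves of any
genus, with prescribed moduli and normal bundles.  Such a tree occurs in a
resolution satisfying the End Curve Condition if and only if it satisfies a
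Monomial Condition, and then it is realized by explicit \emph{splice
equations}.  Conversely, these equations describe every resolution of this
kind in which the end curves of each irrational curve are the fibres of a
retraction.  Thus the singularities of Pinkham and those of Neumann and
Wahl belong to one class.

For every graph, with or without cycles, the End Curve Condition implies
that sections of natural line bundles are generated by monomials
(Theorem~\ref{th:mon}).  Their cohomology, and in particular the geometric
genus, is then computed on the reduced exceptional curve
(Theorem~\ref{th:coh}).

Our second main result (Theorem~\ref{th:sw}) restores the connection with
topology.  Natural line bundles now move in families, and the individual
numbers \(h^1\) are not topological.  But their integral over a family with
respect to the Euler characteristic is topological.  If the first Betti
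number of the link is at least two, these integrals are its
Seiberg--Witten invariants.

There are two limitations.  For graphs with cycles we give neither
equations nor a criterion for the existence of end curves.  The
Seiberg--Witten invariants are identified up to one common sign and the
choice of a base spin\(^c\) structure.

\subsection{Method of proof}

Following \cite{Br}, we work with divisors of line bundles on the
resolution.  The induction of \cite{Br} removes a leaf of the graph and
uses that the leaf is rational.  We restrict sections to a node instead,
and show that each branch imposes only a vanishing order at its point of
attachment.  Our derivation of the Monomial Condition adapts the one
in \cite{Br}.

The universal abelian cover is replaced by a toric bundle over the product
of the nodes, in which the resolution itself is cut out by equations.
There is a coordinate for every exceptional curve, as in the description of
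resolutions of quotient singularities by Cox rings \cite{DB}; for a toric
treatment of the classical splice equations see \cite{CPS}.  Reading
coefficients of Poincar\'e series as Euler characteristics of spaces of
divisors is an idea of Campillo, Delgado and Gusein-Zade \cite{CDG}, and
the use of the fibres of the Abel map of the reduced exceptional curve
comes from \cite{NaNe}.  Seiberg--Witten invariants enter through Turaev's
torsion, as in \cite{NN}.  No theorem on splice-quotients is used in the
proofs.

\section{Notation and setup}

\subsection{Resolutions}

Let \((X,o)\) be a normal complex surface germ with maximal ideal \(\fm\)
and link \(M\).  Let \(\tX \to X\) be a good resolution with canonical
class \(K\) and reduced exceptional curve \(E=\bigcup_{v\in V}E_v\).  We
regard \(\tX\) as a germ along \(E\).  The curves \(E_v\) are smooth of
any genus, and the dual graph is arbitrary.  We write \(E_v^\circ\) for
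\(E_v\) with the double points of \(E\) removed, and
\(E_I=\sum_{v\in I}E_v\) for \(I\subseteq V\).  The letter \(\chi\) always
denotes the topological Euler characteristic of a constructible set.

Let \(L\) be the lattice of cycles \(l=\sum l_vE_v\).  Its dual
\(L'\subset L\otimes\setQ\) has the basis \(E_v^*\) defined by
\(E_v^*\cdot E_u=-\delta_{uv}\).  All coefficients of \(E_v^*\) are
positive.  The group \(H=L'/L\) is the torsion subgroup of
\(H_1(M,\setZ)\), the element \([E_v^*]\) being the class of a circle fibre
over \(E_v^\circ\).

\subsection{Blocks and branches}

A \emph{bridge} is a double point that disconnects \(E\).  Separating \(E\)
at all bridges gives connected subcurves, the \emph{blocks}.  They are
arranged in a tree, and
\begin{equation}\label{eq:pic}
  \Pic(E)=\prod_{B\text{ block}}\Pic(B).
\end{equation}
A block isomorphic to \(\setP^1\) is a \emph{line}.  The other blocks are
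called \emph{irrational}.  If the graph is a tree, the blocks are the
curves \(E_v\).  We have \(b_1(M)=0\) exactly when all blocks are lines.

The \emph{branches} of a block \(B\) are the connected components \(C\) of
the closure of \(E\setminus B\).  A branch meets \(B\) in a single bridge
\(p_C\).  Let \(R_C\) be the irreducible component of \(C\) through
\(p_C\), and let \(T_C\) be the germ of \(B\) at \(p_C\).  For a connected
union \(A\) of blocks, let \(\tX_A\) be the germ of \(\tX\) along \(A\).
It is a good resolution of a normal surface germ by \cite{Gr}.

A section of a line bundle on a reduced curve is \emph{regular} if it
vanishes identically on no component.

\subsection{End curves and natural line bundles}

A \emph{cut} is a non-zero effective divisor on \(\tX\) that meets \(E\) in
exactly one point, and this point is not a bridge.

\begin{definition}[End Curve Condition]\label{def:ecc}
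  A \emph{system of end curves} is a set of cuts, called \emph{end curves},
  with the following properties.
  \begin{enumerate}[label=(E\arabic*)]
  \item\label{E1} On an irrational block, every effective Cartier divisor
    avoiding the bridges is the restriction of a sum of end curves.
  \item\label{E2} A line meets finitely many end curves, transversally and
    in distinct points.  These points and the bridges on the line are its
    \emph{special points}.  Every line has at least two special points.
  \item\label{E3} If \(D\) is an integral combination of exceptional curves
    and end curves, and \(\cO(D)|_E\) is trivial, then \(\cO(D)\) is
    trivial.
  \end{enumerate}
  The resolution satisfies the \emph{End Curve Condition} if it has such a
  system.  When the graph is a tree, the system is \emph{fibred} if every
  irrational \(E_v\) has a holomorphic retraction
  \(r_v\colon\tX\to E_v\), constant on each branch, whose fibres over
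  \(E_v^\circ\) are exactly the end curves meeting \(E_v\).
\end{definition}

Fix a system of end curves.  The bundles \(\cO(D)\), for all integral
combinations \(D\) of exceptional curves and end curves, are the
\emph{natural} line bundles.  By Lemma~\ref{lem:res}, every line bundle on
\(E\) has exactly one natural extension.  A combination with non-negative
coefficients is a \emph{monomial divisor}, and a section having such a
divisor is a \emph{monomial}.  A \emph{node} is an irrational block, or a
line with at least three special points.

\begin{example}
  By the exponential sequence, the kernel of \(\Pic(\tX)\to\Pic(E)\) is the
  vector space \(U=\ker\bigl(H^1(\cO_{\tX})\to H^1(\cO_E)\bigr)\).
  \begin{enumerate}
  \item If \(b_1(M)=0\), then \ref{E3} says that a multiple of each end
    curve is linearly equivalent to a cycle.  We recover the usual End
    Curve Condition and the usual natural line bundles.  Every system is
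    fibred.
  \item If \(X\) is Du Bois, that is, if \(U=0\), then \ref{E3} is
    automatic.  So the End Curve Condition holds, and all line bundles are
    natural.
  \item Let \(X\) be weighted homogeneous, with its star-shaped
    resolution.  Take orbit closures as end curves.  The class in \(U\) of
    an invariant divisor is invariant, whereas \(U\) has only non-zero
    weights \cite{Pi}.  Hence we obtain a fibred system.
  \end{enumerate}
\end{example}

\section{Definition of splice singularities}\label{sec:def}

The construction starts from a \emph{tree of curves}.  This is a connected
projective nodal curve \(E=\bigcup_{v\in V}E_v\) with smooth components,
whose dual graph is a tree, together with
\begin{itemize}
\item line bundles \(N_v\in\Pic(E_v)\) such that the intersection form with
  \(E_v^2=\deg N_v\) is negative definite, and
\item finitely many marked smooth points on the rational components, such
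  that each of these components has at least two \emph{special} (marked or
  double) points.
\end{itemize}
Nodes and branches are defined as above.  Let \(V_1\subseteq V\) index the
nodes and put \(V_2=V\setminus V_1\).  Define \(\cO_E(E_u)\) to be \(N_u\)
on \(E_u\) and \(\cO(E_u\cap E_v)\) on the other \(E_v\), and extend this
additively to all cycles.  A resolution with a system of end curves whose
graph is a tree gives a tree of curves: the \(N_v\) are the normal bundles,
and the end curves mark the lines.

\subsection{Monomial Condition}

\begin{definition}\label{def:mc}
  An \emph{admissible divisor} for a branch \(C\) is a formal sum
  \(a+\delta\) such that
  \begin{itemize}
  \item \(a\) is an effective cycle on \(C\) in which \(R_C\) has
    coefficient \(1\),
  \item \(\delta\) is an effective divisor on \(C\), supported on marked
    points and on the sets \(E_u^\circ\) with \(E_u\) irrational, and
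  \item \(\cO_E(-a)|_C\simeq\cO_C(\delta)\).
  \end{itemize}
  The \emph{Monomial Condition} is that every branch of every node has an
  admissible divisor.
\end{definition}

Every component of \(C\) occurs in \(a\).  Otherwise \(\cO_E(-a)\) would
have negative degree on a missing component adjacent to the support
of \(a\).

\begin{remark}
  For rational curves with marked leaves this is Okuma's condition
  \cite{Ok06}.  In general, a cycle \(a\) as above extends to an admissible
  divisor for all values of the moduli if, for \(E_u\subseteq C\), the
  number \(-a\cdot E_u\) is zero on unmarked lines, non-negative on marked
  lines, and at least twice the genus on irrational curves.
\end{remark}

\subsection{The ambient variety}\label{sec:ambient}

Assume the Monomial Condition, and choose an admissible divisor for every
branch of every node.  Mark also the points of irrational curves that occur
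in these divisors.  Let \(\Gamma\) be the dual tree of \(E\) with an extra
leaf for every marked point.  For a vertex \(u\) of \(\Gamma\), let
\(\cM_u\) be \(\cO_E(E_u)\) if \(u\in V\), and \(\cO_E(u)\) if \(u\) is a
marked point.

Put \(P=\prod_{v\in V_1}E_v\) and \(G=(\setC^*)^{V_2}\).  A line bundle
\(\cM\) on \(E\) determines the line bundle
\(\boxtimes_{v\in V_1}\cM|_{E_v}\) on \(P\).  Let \(G\) act on its fibres
with weight \((\deg\cM|_{E_w})_{w\in V_2}\).  Take the direct sum of these
bundles for \(\cM=\cM_u\), \(u\in\Gamma\), and denote the fibre coordinates
by \(x_u\).  In its total space, consider the open set where any two
vanishing coordinates belong to adjacent vertices.  Let \(W\) be the
quotient of this set by \(G\).

To describe charts of \(W\), root \(\Gamma\) at a node or at an edge.  In
the second case the two ends of the edge count as parents of each other,
but not as children.  Every \(w\in V_2\) has exactly one child \(c(w)\).
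The weight of \(x_{c(w)}\) has entry \(1\) at \(w\), and its other non-zero
entries are at descendants of \(w\).  So these weights form a basis of
\(\setZ^{V_2}\).  Hence \(G\) acts freely, and locally over \(P\) the
conditions
\begin{equation}\label{eq:slice}
  x_{c(w)}=1\qquad(w\in V_2)
\end{equation}
give a chart containing all points where only root coordinates vanish.

The manifold \(W\) is separated.  Indeed, its fibre over \(P\) is Cox's
quotient presentation \cite{Cox} of a toric variety with a ray \(\rho_u\)
for every vertex and a two-dimensional cone for every edge of \(\Gamma\).
The only relations among the rays are
\(\rho_{w'}+\rho_{w''}=-E_w^2\rho_w\), where \(w\in V_2\) has neighbours
\(w',w''\).  By negative definiteness the rays with \(u\notin V_2\) are
independent, and each chain in \(V_2\) subdivides the cone spanned by its
two outer neighbours.  So the cones do form a fan.

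Every \(\cM\in\Pic(E)\) descends to a line bundle \(\cM^W\) on \(W\).  The
map \(\cM\mapsto\cM^W\) is a homomorphism, and \(x_u\) is a section of
\(\cM_u^W\).  Let \(r_v\colon W\to E_v\) be the projection for
\(v\in V_1\).

Choose sections \(\xi_u\) of \(\cM_u\) as follows.  If \(u\) is a marked
point, \(\xi_u\) has divisor \(u\).  If \(u\in V\), it vanishes on \(E_u\)
and has divisor \(p_C\) on each branch \(C\) of \(E_u\).  These sections,
and the maps \(E\to E_v\) collapsing the branches, define a map
\[
  \iota\colon E\to W
  \qquad\text{with}\qquad \iota^*\cM^W\simeq\cM,\quad \iota^*x_u=\xi_u.
\]

\subsection{Construction of splice singularities}

Let \(p\) be a marked or double point on a node \(E_v\).  If \(p=p_C\), let
\(m_{v,p}\) be the monomial in the \(x_u\) whose exponents are the
coefficients of the admissible divisor chosen for \(C\).  If \(p\) is
marked, let \(m_{v,p}=x_p\).  By admissibility, \(m_{v,p}\) is a section of
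\(r_v^*\cO(p)\).  Let \(s_{v,p}\) be the pullback by \(r_v\) of a section
with divisor \(p\).

The sections \(\iota^*m_{v,p}\) and \(\iota^*s_{v,p}\) vanish on the branch
at \(p\), if there is one, and have divisor \(p\) on the rest of \(E\).  We
scale \(s_{v,p}\) so that they are equal.

\begin{definition}\label{def:splice}
  The \emph{splice equations} are
  \begin{equation}\label{eq:splice}
    s_{v,p}=m_{v,p}+h_{v,p}\prod_{u\in V}x_u,
  \end{equation}
  one for every pair \((v,p)\) as above.  Here \(h_{v,p}\) is an arbitrary
  holomorphic section of the appropriate line bundle on a neighbourhood of
  \(\iota(E)\) in \(W\).  We will see that the germ of the solution set
  along \(\iota(E)\) resolves a normal surface singularity.  We call the
  latter a \emph{splice singularity}.
\end{definition}

For a rational node with \(k\) special points, the \(s_{v,p}\) are \(k\)
pairwise independent linear forms in two variables.  Eliminating these
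variables and setting \(x_u=1\) for \(u\in V\) gives \(k-2\) equations of
the form used in \cite{NW05}.

\begin{example}
  Let \(E_1\) and \(E_2\) be irrational curves meeting at \(p\).  Let
  \(N_i=\cO(-\delta_i)\), where \(\delta_i\) is the divisor of a section
  \(f_i\) with \(f_i(p)\neq0\), and
  \(\deg\delta_1\cdot\deg\delta_2>1\).  With all \(h_{v,p}=0\), the
  equations reduce to \(s_{1,p}=x_2f_2\) and \(s_{2,p}=x_1f_1\).  The
  singularity is obtained from \(E_1\times E_2\) by blowing up
  \(\delta_1\times p\) and \(p\times\delta_2\) and contracting the two axes
  through \((p,p)\).  It is neither weighted homogeneous nor a
  splice-quotient.
\end{example}

\section{Main results}

\begin{theorem}[End Curve Theorem]\label{th:ect}
  \leavevmode
  \begin{enumerate}
  \item\label{ect1} Let a tree of curves satisfy the Monomial Condition.
    Then every system of splice equations defines a good resolution of a
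    normal surface singularity with exceptional curve \(E\) and normal
    bundles \(N_v\).  It has a fibred system of end curves inducing the
    given marking, and its canonical bundle is natural.
  \item\label{ect2} If a good resolution has a system of end curves and its
    graph is a tree, then its tree of curves satisfies the Monomial
    Condition.
  \item\label{ect3} If this system is fibred, then the resolution is
    defined by splice equations.
  \end{enumerate}
\end{theorem}

In particular, a splice singularity is Gorenstein if and only if
\(\omega_E\simeq\cO_E(l)\) for some cycle \(l\).

In the next three theorems the graph is arbitrary, and \(\tX\) carries a
system of end curves.

\begin{theorem}\label{th:mon}
  For every natural line bundle \(\cL\), the \(\cO_{X,o}\)-module
  \(H^0(\tX,\cL)\) is generated by monomials.  In particular, this holds
  for every level \(H^0(\cO(-l))\) of the divisorial filtration.
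\end{theorem}

For \(\cM\in\Pic(E)\), let \(z(\cM)\) be the Euler characteristic of the
set of effective Cartier divisors on \(E\) that have class \(\cM\) and
avoid the bridges.  By \eqref{eq:pic}, it is the product of the
corresponding numbers \(z_B(\cM)\) for the blocks.  For a smooth block,
\[
  z_B(\cM)=\sum_J(-1)^{|J|}\,
  h^0\Bigl(B,\cM\bigl(-\textstyle\sum_{p\in J}p\bigr)\Bigr),
\]
where \(J\) runs over the sets of bridges on \(B\).  For a line bundle on
\(\tX\), we apply \(z\) to its restriction.

\begin{theorem}\label{th:coh}
  For every natural line bundle \(\cL\) and every cycle \(l\geq0\),
  \begin{equation}\label{eq:hilb}
    \dim\frac{H^0(\cL)}{H^0(\cL(-l))}
    =\sum_{a\in L,\ a\geq0,\ a\ngeq l}z(\cL(-a)).
  \end{equation}
  If moreover \(\cL(-l)\cdot E_v\geq K\cdot E_v\) for all \(v\), then
  \begin{equation}\label{eq:h1}
    h^1(\cL)=\sum_{a\in L,\ a\geq0,\ a\ngeq l}z(\cL(-a))
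    -\cL\cdot l+\frac{l\cdot(l+K)}{2}.
  \end{equation}
\end{theorem}

The sums are finite.  For \(\cL=\cO\), the second formula gives the
geometric genus in terms of the curve \(E\) and the bundles \(\cO_E(E_v)\).

For \(h\in H\), let \(l'_h\in L'\) be the representative whose coefficients
lie in \([0,1)\).  Let \(\cP_h\) be the set of natural line bundles with
Chern class \(-l'_h\).  We identify it with a component of \(\Pic(E)\).  By
\eqref{eq:h1}, the function \(h^1\) is constructible on it, so we may put
\[
  \int_{\cP_h}h^1\,d\chi
  =\sum_{n\geq0}n\cdot\chi\bigl(\{\cL\in\cP_h\mid h^1(\cL)=n\}\bigr).
\]
For \(v\in V\), consider the power series in \(t^{1/|H|}\) over
\(\setZ[H]\)
\[
  \zeta_v(t)=\prod_{u\in V}
  \bigl(1-[E_u^*]\,t^{(E_u^*)_v}\bigr)^{-\chi(E_u^\circ)}.
\]
It depends only on the graph.

\begin{theorem}\label{th:sw}
  Suppose that \(b_1(M)>0\), and let \(E_v\) lie in an irrational block.
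  Then \(\zeta_v\) is a polynomial and
  \begin{equation}\label{eq:zeta}
    \sum_{h\in H}\Bigl(\int_{\cP_h}h^1\,d\chi\Bigr)\,h=\zeta_v(1).
  \end{equation}
  If \(b_1(M)\geq2\), there are a spin\(^c\) structure \(\sigma\) on \(M\)
  and a sign \(\varepsilon\) such that
  \[
    \sw_M(\sigma+h)=\varepsilon\int_{\cP_h}h^1\,d\chi
    \qquad\text{for all }h\in H,
  \]
  and the Seiberg--Witten invariant of every other spin\(^c\) structure is
  zero.
\end{theorem}

\begin{remark}
  If \(b_1(M)=0\), then \(\cP_h\) is a point.  The Seiberg--Witten
  Invariant Conjecture, in the form proved for splice-quotients in
  \cite{BN}, identifies \(h^1+((K+2l'_h)^2+|V|)/8\) with a Seiberg--Witten
  invariant, up to sign.  Theorem~\ref{th:sw} is the same identity
  integrated over \(\cP_h\).  The second summand drops out because
  \(\chi(\cP_h)=0\).
\end{remark}

\section{Numerically effective line bundles}

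A line bundle on \(\tX\) is \emph{nef} if its degree on every \(E_v\) is
non-negative.  We collect three standard facts.

\begin{lemma}\label{lem:nef}
  Let \(\cL\) be a line bundle on \(\tX\), and let \(l\geq0\) be a cycle.
  \begin{enumerate}
  \item\label{nef1} Only finitely many cycles \(a\geq0\) with \(a\ngeq l\)
    make \(\cL(-a)\) nef.  Hence
    \(H^0(\cL(-b))\subseteq H^0(\cL(-l))\) whenever \(b\geq0\) has a
    sufficiently large coefficient.
  \item\label{nef2} If \(\cL(-K)\) is nef, then \(H^1(\cL)=0\).
  \item\label{nef3} We have \(H^0(\cL(-nE))\subseteq\fm H^0(\cL)\) for
    large \(n\).
  \end{enumerate}
\end{lemma}

\begin{proof}
If \(\cL(-a)\) is nef, then \(a-c_1(\cL)\) is a non-negative integral
combination of the \(E_u^*\).  These have positive coefficients, so a bound
on one coefficient of \(a\) leaves finitely many possibilities.  If \(a\)
is the exceptional part of the divisor of a non-zero section of \(\cL\),
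then \(\cL(-a)\) is nef.  This proves \ref{nef1}.  Part \ref{nef2} is the
vanishing theorem \cite[Theorem~3.2]{La}.  For \ref{nef3}, the theorem on
formal functions gives \(H^0(\fm^k\cL)\subseteq\fm H^0(\cL)\) for some
\(k\), and \(\fm^k\cO_{\tX}\) contains \(\cO(-nE)\) for large \(n\).
\end{proof}

By Riemann--Roch on \(l\) and the long exact sequence of cohomology,
\begin{equation}\label{eq:rr}
  \dim\frac{H^0(\cL)}{H^0(\cL(-l))}
  =\cL\cdot l-\frac{l\cdot(l+K)}{2}+h^1(\cL)-h^1(\cL(-l)).
\end{equation}

\section{Restrictions}

The following lemma makes induction on the number of blocks possible.  For
rational homology spheres, see \cite{Ok08,Br}.

\begin{lemma}\label{lem:res}
  Let \(\tX\) carry a system of end curves.
  \begin{enumerate}
  \item\label{res1} Restriction to \(E\) is an isomorphism from the group
    of natural line bundles onto \(\Pic(E)\).
  \item\label{res2} Let \(A\) be a connected union of blocks.  The end
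    curves meeting \(A\), together with the germs along \(A\) of the
    adjacent exceptional curves, form a system of end curves on \(\tX_A\).
    Natural line bundles restrict to natural line bundles.
  \end{enumerate}
\end{lemma}

\begin{proof}
We first claim that for a branch \(C\), every element of \(\Pic(C)\) is
represented by a combination of end curves meeting \(C\) and of components
of \(C\) other than \(R_C\).  Such a combination is disjoint from all
blocks outside \(C\).

Let \(B\) be the block containing \(R_C\).  If \(B\) is irrational,
\(\Pic(B)\) is generated by smooth points of \(E\), so by \ref{E1} end
curves realize the given class on \(B\).  If \(B\) is a line, it has a
special point other than \(p_C\), and we use a multiple of the curve
crossing \(B\) there.  By induction on the number of blocks, we can now
correct the class on each branch of \(B\) inside \(C\) without changing it
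elsewhere.  This proves the claim.

The same procedure, started at any block, realizes every class in
\(\Pic(E)\).  Together with \ref{E3} this gives \ref{res1}.

In \ref{res2}, only \ref{E3} needs proof.  Let \(D\) be a combination on
\(\tX_A\) whose line bundle is trivial on \(A\).  Read it as a divisor on
\(\tX\), replacing germs of exceptional curves by the whole curves.  By the
claim, we can alter it away from \(A\) so that its bundle becomes trivial
on \(E\).  Then the bundle is trivial on \(\tX\), hence on \(\tX_A\).
\end{proof}

\section{Generators for global sections}

Let \(\tX\) carry a system of end curves, and let \(C\) be a branch of a
block \(B\).  By Lemma~\ref{lem:res}, the germ \(T_C\) is an end curve of
\(\tX_C\), and it is the only one through \(p_C\).  We call a monomial
divisor on \(\tX_C\) \emph{inner} if it does not contain \(T_C\).  An inner
divisor is also a monomial divisor on \(\tX\).  It restricts to \(np_C\) on
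\(B\), where \(n\) is the coefficient of \(R_C\), and it misses the other
branches.  We call \(n\) its \emph{order}.

For a natural \(\cL\), let \(n_C(\cL)\) be the least order of an inner
divisor of \(\cL|_{\tX_C}\), or \(\infty\) if there is none.  If all these
numbers are finite, put
\[
  \cL_B=\cL|_B\Bigl(-\sum_C n_C(\cL)\,p_C\Bigr).
\]

\begin{lemma}[Main Lemma]\label{lem:main}
  Let \(\cL\) be a natural line bundle.
  \begin{enumerate}
  \item\label{main1} For every cycle \(l\geq0\), monomials span
    \(H^0(\cL)/H^0(\cL(-l))\).
  \item\label{main2} For every branch \(C\) of a node, there is a principal
    inner divisor \(D_C\) of order \(1\) on \(\tX_C\).
  \item\label{main3} Let \(B\) be a node.  If all \(n_C(\cL)\) are finite
    and \(\cL_B\) has a regular section, then the image of
    \(H^0(\tX,\cL)\) in \(H^0(B,\cL)\) is \(H^0(B,\cL_B)\), and it is
    spanned by monomials.  Otherwise there is a component of \(B\) on which
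    all global sections of \(\cL\) vanish.
  \end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of blocks.  By Lemma~\ref{lem:res}, we may
assume \ref{main1} on \(\tX_C\) for every branch \(C\).

\emph{Proof of \ref{main2}.}
Let \(B\) be the node.  On \(\tX_{B\cup C}\) there are two sums of end
curves \(F'\) and \(F''\), disjoint from \(C\), such that \((F'-F'')|_B\)
is the divisor of a rational function with non-zero differential at
\(p_C\).  If \(B\) is a line, take the curves through two other special
points.  If \(B\) is irrational, apply \ref{E1} to two general members of a
very ample linear system.

By \ref{E3}, there is a meromorphic function \(f\) on \(\tX_{B\cup C}\)
with divisor \(F'-F''\).  It is holomorphic near \(C\), hence constant on
\(C\), and \(f-f(p_C)\) has a simple zero on \(T_C\).  So \(f-f(p_C)\) is a
section of \(\cO_{\tX_C}(-R_C)\) that does not vanish at \(p_C\).  By
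\ref{main1} on \(\tX_C\) with \(l=R_C\), some monomial of this bundle does
not vanish at \(p_C\) either.  Adding \(R_C\) to its divisor gives \(D_C\).

\emph{Proof of \ref{main3}.}
A monomial of \(\cL|_{\tX_C}\) either vanishes on \(T_C\), or vanishes at
\(p_C\in T_C\) to the order of its inner divisor.  Apply \ref{main1} on
\(\tX_C\) with \(l=kR_C\) for arbitrarily large \(k\).  It follows that the
restriction to \(T_C\) of any section of \(\cL\) has order at least
\(n_C(\cL)\).

If some \(n_C(\cL)\) is infinite, all sections therefore vanish on the
component containing \(T_C\).  Otherwise the image lies in
\(H^0(B,\cL_B)\).  If this space has no regular section, it is a finite
union of subspaces each vanishing on a component, so it equals one of them.

In the remaining case, \(H^0(B,\cL_B)\) is spanned by sections \(s\) whose
divisor in \(\cL|_B\) has the form
\[
  F|_B+\sum_C k_Cp_C,\qquad k_C\geq n_C(\cL),
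\]
where \(F\) is a sum of end curves meeting \(B\).  For irrational \(B\),
every regular section has this form by \ref{E1}.  For a line, take the
sections with zeros only at special points.  Let \(D_C^0\) be an inner
divisor of \(\cL|_{\tX_C}\) of least order, and put
\[
  D=F+\sum_C\bigl(D_C^0+(k_C-n_C(\cL))\,D_C\bigr).
\]
This is a monomial divisor, and \(\cO(D)\) agrees with \(\cL\) on \(B\) and
on every branch.  By \eqref{eq:pic} and \ref{E3}, it is the divisor of a
section of \(\cL\).  On \(B\), this monomial has the same divisor as \(s\),
so it is a non-zero multiple of \(s\).

\emph{Proof of \ref{main1}.}
It suffices to find, for every natural \(\cL\), one cycle \(b>0\) such that
monomials span \(H^0(\cL)/H^0(\cL(-b))\).  Indeed, iteration then gives
such cycles with a coefficient as large as we wish, and
Lemma~\ref{lem:nef}\ref{nef1} applies.

If there is a node \(B\), then by \ref{main3} we can take for \(b\) either
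\(B\) or one of its components.  If \(\cL\cdot E_v<0\), we can take
\(b=E_v\).  So suppose that \(\cL\) is nef and there is no node.  Then
\(E\) is a chain of lines \(E_1,\dots,E_n\), prolonged by two end curves
\(E_0\) and \(E_{n+1}\).  Put \(d_i=\cL\cdot E_i\).  For
\(0\leq j\leq d_1\), define
\[
  c_0=d_1-j,\quad c_1=0,\quad c_2=j,\quad
  c_{i+1}=d_i-c_iE_i^2-c_{i-1}\quad(2\leq i\leq n).
\]
Then \(\sum c_iE_i\) is a divisor of \(\cL\) by \ref{E3}.  If \(c_{k+1}\)
were the first negative coefficient, the effective cycle
\(a=\sum_{i=2}^kc_iE_i\) would satisfy \(a\cdot E_i\geq0\) for
\(2\leq i<k\) and \(a\cdot E_k>0\).  This contradicts negative
definiteness.  So we have found \(d_1+1\) monomials.  They restrict to a
basis of \(H^0(E_1,\cL)\), and we can take \(b=E_1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mon}]
By Lemma~\ref{lem:main}\ref{main1} and Lemma~\ref{lem:nef}\ref{nef3},
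monomials span \(H^0(\cL)/\fm H^0(\cL)\).  Apply Nakayama's lemma.
\end{proof}

\section{Geometric characterization of splice singularities}

In this section we prove Theorem~\ref{th:ect}.  Part \ref{ect2} follows
from Lemma~\ref{lem:main}\ref{main2}: replacing the end curves in \(D_C\)
by their restrictions to \(E\) gives an admissible divisor.

\subsection{The splice equations define a resolution}\label{sec:smooth}

\begin{proof}[Proof of Theorem~\ref{th:ect}\ref{ect1}]
Let \(Y\) be the solution space of \eqref{eq:splice}.  It contains
\(\iota(E)\) by our scaling of the \(s_{v,p}\).  Take a point
\(q\in E_u\).  If \(q\) is a marked or double point, root \(\Gamma\) at the
corresponding edge \(\{u,u'\}\).  Otherwise root it at \(u\) if
\(u\in V_1\), and at either edge \(\{u,u'\}\) if \(u\in V_2\).  Only root
coordinates vanish at \(\iota(q)\), and \(x_u\) is one of them.

Use the chart \eqref{eq:slice}, and identify each \(r_v\) with a local
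coordinate on \(E_v\).  Call the pair \((x_u,x_{u'})\), respectively
\((x_u,r_u)\), the \emph{free} coordinates.  The other coordinates are the
\emph{unknowns}.  They are the \(r_v\) for nodes \(v\) having a parent, and
the \(x_c\) for children \(c\) of nodes.  They correspond bijectively to
the equations: \(r_v\) to the edge from \(v\) to its parent, and \(x_c\) to
the edge from \(v\) to \(c\).  We compute the Jacobian matrix with respect
to the unknowns at \(\iota(q)\).  The terms containing \(h_{v,p}\) are
divisible by \(x_u\), so they do not contribute.

Suppose \(p\) leads from \(v\) to its parent.  If \(v\neq u\), the branch
at \(p\) contains \(E_u\), so \(x_u\) divides \(m_{v,p}\).  If \(v=u\),
then \(q=p\), and \(x_{u'}\) divides \(m_{v,p}\) and vanishes at
\(\iota(q)\).  In both cases \(r_v(\iota(q))=p\), and the only non-zero
entry in the row of this equation is \(\partial s_{v,p}/\partial r_v\).

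Suppose \(p\) leads from \(v\) to a child \(c\).  Then \(m_{v,p}\) is
\(x_c\) times a monomial in coordinates of descendants of \(c\), and these
do not vanish at \(\iota(q)\).  So the entry for \(x_c\) is non-zero.  The
other non-zero entries of the row belong to \(r_v\) or to descendants
of \(c\).

Hence the matrix is triangular in a suitable order, with non-zero diagonal.
So \(Y\) is a smooth surface at \(\iota(q)\), and the free coordinates are
coordinates on it.

The second free coordinate is a local parameter on \(E_u\) at \(q\).  This
is clear for \(r_u\), and also when \(q\) is a marked or double point,
where \(\xi_{u'}\) has a simple zero.  If \(u\in V_2\), then \(E_u\) lies
over one point of \(P\).  In the chart, \(x_{u'}\) is then a rational
function on \(E_u\simeq\setP^1\) with a simple zero at one special point
and no zero or pole outside the two special points.  So it has degree one.
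It follows that \(\iota\) maps \(E\) locally isomorphically onto the
divisor \(\prod_{v\in V}x_v=0\) of \(Y\).  Moreover, \(\iota\) is injective
on every \(E_u\), and the vanishing coordinates at \(\iota(q)\) tell which
components contain \(q\).  So \(\iota\) is an embedding.

Thus \(E\) is a normal crossing divisor in the germ \(\tX\) of \(Y\) along
\(\iota(E)\), and \(\cO(E_u)=\cM_u^W|_{\tX}\).  In particular, the normal
bundle of \(E_u\) is \(N_u\).  By \cite{Gr}, the curve \(E\) contracts to a
normal point.

As end curves take the curves \(x_p=0\) for the marked points \(p\) on
lines, and the fibres of \(r_v\) over \(E_v^\circ\) for irrational \(E_v\).
Properties \ref{E1} and \ref{E2} are clear.  Every natural line bundle has
the form \(\cM^W|_{\tX}\), where \(\cM\) is its restriction to \(E\).  This
gives \ref{E3}.

Finally, the canonical bundle of \(W\) is the pullback of \(\omega_P\)
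twisted by the inverses of all \(\cM_u^W\), and the normal bundle of
\(\tX\) is the sum of the bundles \(r_v^*\cO(p)\).  By adjunction, the
canonical bundle of \(\tX\) has the form \(\cM^W|_{\tX}\).  All such
bundles are natural by Lemma~\ref{lem:res}\ref{res1}.
\end{proof}

\subsection{Finding the splice equations}

\begin{proof}[Proof of Theorem~\ref{th:ect}\ref{ect3}]
Choose admissible divisors, and form \(\Gamma\) and \(W\).  Exactly one end
curve passes through each marked point.  So every vertex \(u\) of
\(\Gamma\) corresponds to a curve \(E_u\) on \(\tX\), and every \(m_{v,p}\)
to a monomial divisor.

Let \(E_v\) be a rational node.  The monomial divisors belonging to two of
its special points are disjoint, and they are linearly equivalent by
\ref{E3}.  Their pencil has degree one on \(E_v\) and degree zero on the
other components.  It defines a retraction \(r_v\colon\tX\to E_v\) that is
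constant on the branches.  For the irrational nodes, such retractions are
given.  In both cases \(r_v^*\Pic(E_v)\) consists of natural bundles.

For \(w\in V_2\), let \(\Lambda_w\) be the natural bundle that has degree
one on \(E_w\) and is trivial on the other components.  The natural
extension of \(\cM\in\Pic(E)\) is then
\[
  \bigotimes_{v\in V_1}r_v^*(\cM|_{E_v})\otimes
  \bigotimes_{w\in V_2}\Lambda_w^{\deg\cM|_{E_w}}.
\]
For \(\cM=\cM_u\) it is \(\cO(E_u)\).  Hence the \(r_v\) and sections with
divisors \(E_u\) define a holomorphic map \(\Phi\colon\tX\to W\) such that
\(\Phi^*\cM^W\) is the natural extension of \(\cM\).  The restriction
\(\iota=\Phi|_E\) is of the kind considered in Section~\ref{sec:ambient}.
Scale the \(s_{v,p}\) accordingly.  Then \(\Phi^*(s_{v,p}-m_{v,p})\)
vanishes on \(E\), so
\[
  \Phi^*(s_{v,p}-m_{v,p})=g_{v,p}\cdot\Phi^*\prod_{u\in V}x_u
\]
for a section \(g_{v,p}\) of a natural line bundle.

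We claim that every section \(g\) of \(\Phi^*\cM^W\) is the pullback of a
section of \(\cM^W\) defined near \(\iota(E)\).  Up to a unit, every
monomial is the pullback of a global section, namely of a product of
coordinates \(x_u\) and of sections coming from \(P\).  By
Theorem~\ref{th:mon}, the ideal \(\fm=H^0(\cO(-E))\) is therefore generated
by functions \(\Phi^*f_1,\dots,\Phi^*f_k\), where the \(f_i\) are regular
on \(W\) and vanish on \(\iota(E)\).  Every element of \(\cO_{X,o}\) is a
convergent power series in these generators.  The same series in the
\(f_i\) converges near \(\iota(E)\).  By Theorem~\ref{th:mon} again, \(g\)
is a finite \(\cO_{X,o}\)-linear combination of monomials, and the claim
follows.

Choose \(h_{v,p}\) with \(\Phi^*h_{v,p}=g_{v,p}\).  Then \(\Phi\) maps
\(\tX\) into the solution space \(Y\) of the resulting splice equations.
At \(q\in E_u\), the free coordinates of Section~\ref{sec:smooth} pull back
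to a reduced equation of \(E_u\) and to a function that is a local
parameter along \(E_u\).  So \(\Phi\colon\tX\to Y\) is a local isomorphism
along \(E\).  Being injective on \(E\), it is an isomorphism of germs.
\end{proof}

\section{Cohomology of natural line bundles}

We return to arbitrary graphs and fix a natural line bundle \(\cL\).  Let
\(A\) be either \(E\) or a branch of some block.  Consider the image of
\(H^0(\tX_A,\cL)\) in \(H^0(A,\cL)\).  In its projectivization, let
\(\Omega_A\) be the set of regular sections; if \(A\) is a branch, we also
require that they do not vanish at \(p_A\).

\begin{lemma}\label{lem:euler}
  We have \(\chi(\Omega_A)=\prod_{B\subseteq A}z_B(\cL)\), where the
  \(z_B\) refer to all bridges of \(E\).  In particular,
  \(\chi(\Omega_E)=z(\cL)\).
\end{lemma}

\begin{proof}
Let \(C\) be a branch, \(I\) a set of its components, and \(n\) an integer.
Put \(e_C(n,I)=1\) if \(\cL|_{\tX_C}\) has an inner divisor of order \(n\)
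containing \(E_I\), and \(e_C(n,I)=0\) otherwise.  Let
\[
  e_C(n)=\sum_I(-1)^{|I|}e_C(n,I).
\]
We claim that
\begin{equation}\label{eq:e}
  e_C(n)=0\quad(n\neq0),\qquad e_C(0)=\chi(\Omega_C).
\end{equation}
A divisor of positive order contains \(R_C\).  So for \(n>0\), adding
\(R_C\) to \(I\) does not change \(e_C(n,I)\), and the terms cancel in
pairs.  By Lemma~\ref{lem:main}\ref{main1}, the number \(e_C(0,I)\) is the
rank of evaluation at \(p_C\) on the sections vanishing along \(E_I\).  The
Euler characteristic of the projectivization of a vector space is its
dimension, so the second equality follows by inclusion--exclusion.

We now use induction on the number of blocks of \(A\).  If \(A\) is a
branch, let \(B\) be its block through \(p_A\).  If \(A=E\), let \(B\) be
any node.  We may assume that one exists: otherwise \(E\) is a chain of
lines, \(X\) is rational, and we can add a further transversal cut to the
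end curves.  Below, \(C\) runs over the branches of \(B\) inside \(A\).

Suppose first that \(B\) is not a node.  Then it is a line with one special
point besides \(p_A\).  Let \(d=\deg\cL|_B\).  If that point carries an end
curve, then \(A=B\), and \(e_A(0)\) and \(z_B(\cL)\) are both \(1\) for
\(d\geq0\) and \(0\) for \(d<0\).  If that point is a bridge \(p_C\), then
by \ref{E3} the inner divisors of order \(0\) on \(\tX_A\) are exactly the
inner divisors of order \(d\) on \(\tX_C\).  So \(e_A(0)=e_C(d)\).  On the
other hand, \(z_B(\cL)\) is the Euler characteristic of the \(d\)th
symmetric power of \(\setC^*\), which is \(1\) for \(d=0\) and \(0\)
otherwise.  The assertion follows from \eqref{eq:e} and induction.

Now let \(B\) be a node.  Let \(n_C(I)\) be the least \(n\) with
\(e_C(n,I)=1\), or \(\infty\).  Adding multiples of \(D_C\) shows that
\(e_C(n,I)=1\) exactly for \(n\geq n_C(I)\).  So by \eqref{eq:e}, every
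function \(f\) with \(f(\infty)=0\) satisfies
\begin{equation}\label{eq:diff}
  \begin{split}
    \sum_I(-1)^{|I|}f(n_C(I))
    &=\sum_{n\geq0}f(n)\bigl(e_C(n)-e_C(n-1)\bigr)\\
    &=\chi(\Omega_C)\bigl(f(0)-f(1)\bigr).
  \end{split}
\end{equation}

For \(\cM\in\Pic(B)\), let \(\phi(\cM)\) be the Euler characteristic of the
set of effective Cartier divisors of class \(\cM\), required to avoid
\(p_A\) if \(A\) is a branch.  Choose a set \(I_C\) of components in every
\(C\), and let \(I\) be their union.  Consider the sections in the
projectivized image that vanish on \(E_I\) and are regular on \(B\), and
are non-zero at \(p_A\) if \(A\) is a branch.  Apply
Lemma~\ref{lem:main}\ref{main3} to \(\cL(-E_I)\) on \(\tX_A\).  It shows
that these sections form an affine bundle over the set of divisors counted
by \(\phi(\cL|_B(-\sum_Cn_C(I_C)p_C))\), and that there are none if some
\(n_C(I_C)\) is infinite.  In the latter case we read this number as \(0\).
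By inclusion--exclusion and \eqref{eq:diff},
\begin{align*}
  \chi(\Omega_A)
  &=\sum_I(-1)^{|I|}\,
    \phi\Bigl(\cL|_B\bigl(-\textstyle\sum_Cn_C(I_C)p_C\bigr)\Bigr)\\
  &=\prod_C\chi(\Omega_C)\cdot\sum_J(-1)^{|J|}\,
    \phi\Bigl(\cL|_B\bigl(-\textstyle\sum_{C\in J}p_C\bigr)\Bigr),
\end{align*}
where \(J\) runs over sets of branches.  The last sum is \(z_B(\cL)\),
again by inclusion--exclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coh}]
Only the cycles \(a\) with \(\cL(-a)\) nef contribute to \eqref{eq:hilb},
and they are finite in number by Lemma~\ref{lem:nef}\ref{nef1}.  Choose
\(b\geq l\) such that \(b\geq a+E\) for all of them.  The left-hand side of
\eqref{eq:hilb} is the Euler characteristic of
\[
  \setP\bigl(H^0(\cL)/H^0(\cL(-b))\bigr)\setminus
  \setP\bigl(H^0(\cL(-l))/H^0(\cL(-b))\bigr).
\]
Partition this set by the exceptional part \(a\) of the divisor of a
section.  The piece belonging to \(a\) is an affine bundle over the set
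\(\Omega_E\) of \(\cL(-a)\).  So Lemma~\ref{lem:euler} gives
\eqref{eq:hilb}.  Formula \eqref{eq:h1} follows from \eqref{eq:rr} and
Lemma~\ref{lem:nef}\ref{nef2}.
\end{proof}

\section{Seiberg--Witten invariants}

In this section we prove Theorem~\ref{th:sw}.  Let \(E_v\) lie in an
irrational block.

\subsection{The torsion of the link}

Reidemeister torsion is normalized so that a circle with holonomy \(t\) has
torsion \((t-1)^{-1}\).  The torsion of a non-acyclic complex is \(0\).  We
use two theorems of Turaev on a closed connected oriented \(3\)-manifold
\(M\) with \(b_1(M)\geq2\).
\begin{itemize}
\item Fix orientations of the cells of \(M\), an ordering of them, and
  lifts to the maximal abelian cover.  There is an element
  \(\tau(M)\in\setZ[H_1(M)]\) whose image under any non-trivial character
  of \(H_1(M)\), with values in a field of characteristic zero, is the
  Reidemeister torsion of that character \cite[Chapters I and II]{Tu02}.
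  Other choices multiply it by an element of \(\pm H_1(M)\).
\item For a suitable spin\(^c\) structure \(\sigma\), we have
  \(\sum_{g\in H_1(M)}\sw_M(\sigma+g)\,g=\pm\tau(M)\).  This is proved in
  \cite{Tu98}, refining \cite{MT}.
\end{itemize}
Thus the second assertion of Theorem~\ref{th:sw} follows from
\eqref{eq:zeta} and the next lemma.

\begin{lemma}\label{lem:torsion}
  The series \(\zeta_v\) is a polynomial.  If \(b_1(M)\geq2\), then
  \(\zeta_v(1)=\tau(M)\) up to a factor in \(\pm H_1(M)\).
\end{lemma}

\begin{proof}
The curve \(E_v\) has positive genus or contains a double point that is not
a bridge.  So some simple closed curve in \(E_v^\circ\) does not separate
\(E\).  Let \(T\subset M\) be the torus over it.  Cutting \(M\) along \(T\)
gives a connected manifold \(M'\) with boundary tori \(T_-\) and \(T_+\).
Write \(H_1(M)=H'\times\langle y\rangle\), where \(H'\supseteq H\) consists
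of the classes with zero intersection number with \(T\).

The manifold \(M'\) is obtained from a collar of \(T_-\) by attaching
handles of index \(1\) and \(2\), equal in number.  Let
\(\Delta\in\setZ[H_1(M')]\) be the determinant of the resulting boundary
matrix.  For every character of \(H_1(M')\), the twisted homology of
\((M',T_-)\) lies in degrees \(1\) and \(2\), and the torsion is the image
of \(\Delta\).

The rational linking number with a fibre in \(T\) gives a homomorphism
\(\psi\colon H_1(M')\to\setQ\).  With a suitable sign, its value on a fibre
over \(E_u^\circ\) is \((E_u^*)_v>0\).  For a complex character
\(\varphi\) of \(H'\), twist the coefficients on \(M'\) by
\(\varphi\cdot t^\psi\).  Now \(M'\) is glued along tori from pieces
\(\Sigma\times S^1\).  The Euler characteristics of the surfaces \(\Sigma\)
belonging to \(E_u\) add up to \(\chi(E_u^\circ)\).  Such a piece is
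acyclic with torsion
\((1-\varphi([E_u^*])t^{(E_u^*)_v})^{-\chi(\Sigma)}\), and the tori are
acyclic with torsion \(1\).  These values hold up to sign and the images of
group elements that do not depend on \(\varphi\).  By multiplicativity of
torsion, after multiplying \(\Delta\) by an element of \(\pm H_1(M')\), its
image under \(\varphi\cdot t^\psi\) is \(\varphi(\zeta_v(t))\) for all
\(\varphi\).  So \(\zeta_v\) is a polynomial, and \(\zeta_v(1)\) is the
image of \(\Delta\) in \(\setZ[H']\).

Now let \(b_1(M)\geq2\).  Triangulate \(M\) so that \(T\) is a subcomplex.
The cells of \(M\) correspond to the cells of \(M'\) outside \(T_-\).  Lift
them into one copy of the \(H'\)-cover of \(M'\) inside the maximal abelian
cover of \(M\).  After replacing \(y\) by \(y^{-1}\) if necessary, the
differential has the form \(\partial_0+y\,\partial_1\) with matrices over
\(\setZ[H']\), where \(\partial_0\) is the differential of \((M',T_-)\).
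The torsion of \(\varphi(\partial_0)\) is \(\varphi(g\,\zeta_v(1))\) for
some \(g\in\pm H'\) independent of \(\varphi\).

Applying \(\varphi\) to \(\tau(M)\) gives a Laurent polynomial
\(\tau_\varphi(y)\).  It is the torsion of a based complex over the local
ring \(\setC[y]_{(y)}\).  This complex is the sum of a contractible complex
and a complex in degrees \(1\) and \(2\) whose differential is divisible by
\(y\).  Hence \(\tau_\varphi\) has no pole at \(0\), and its value there is
the torsion of \(\varphi(\partial_0)\).

The same argument with \(T_+\) in place of \(T_-\) shows that there is no
pole at \(\infty\).  Indeed, only the lifts of the cells of \(T\) change,
all by the same power of \(y\) and by elements of \(H'\).  As
\(\chi(T)=0\), this multiplies \(\tau_\varphi\) by a constant.  Therefore
\(\tau_\varphi\) is the constant \(\varphi(g\,\zeta_v(1))\) for every
\(\varphi\), and \(\tau(M)=g\,\zeta_v(1)\).
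\end{proof}

\subsection{Integration over the Picard variety}

\begin{proof}[Proof of \eqref{eq:zeta}]
Fix \(h\in H\), and let \(l=kE_v^*\), where \(k\) is a large multiple of
\(|H|\).  We integrate \eqref{eq:rr} over \(\cL\in\cP_h\).

\emph{The right-hand side.}
The bundles \(\cO_E(q-q')\) with \(q,q'\in E_v^\circ\) generate a connected
algebraic subgroup \(S\) of the semi-abelian variety \(\Pic^0(E)\).  It is
non-trivial.  Otherwise there would be a map \(E\to\setP^1\) that is an
isomorphism on \(E_v\) and constant on each other component, and \(E_v\)
would be a line.  So \(S\) has elements of every prime order.  They act
freely on \(\cP_h\), so every \(S\)-invariant constructible subset has
Euler characteristic zero.  In particular, the first two terms on the
right-hand side of \eqref{eq:rr}, which are constant, integrate to zero.

We show that \(h^1(\cL(-l))\) is also \(S\)-invariant.  Choose a cycle
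\(b\geq0\) with \(b_v=0\) such that \(\cL(-b-K)\cdot E_u\geq0\) for all
\(u\neq v\).  The bundle \(\cO(-l)\) has degree \(k\) on \(E_v\) and degree
\(0\) elsewhere, so \(\cL(-l-b-K)\) is nef for large \(k\).  These choices
depend only on \(h\).  By Lemma~\ref{lem:nef}\ref{nef2}, we have
\(H^1(\cL(-l))\simeq H^1(\cL(-l)|_b)\).  The natural extension of
\(\cO_E(q-q')\) is given by end curves through \(q\) and \(q'\), so it is
trivial on \(b\).  This proves the invariance.  Hence the right-hand side
integrates to \(\int_{\cP_h}h^1\,d\chi\).

\emph{The left-hand side.}
We use \eqref{eq:hilb}.  Put \(l'=l'_h+a=\sum_ud_uE_u^*\).  By Fubini's
theorem for the Abel map, the integral of \(z(\cL(-a))\) is the Euler
characteristic of the variety of effective Cartier divisors on \(E\) that
have multidegree \((d_u)\) and avoid the bridges.  At a double point with
branch coordinates \(t_1,t_2\), a non-zero effective Cartier divisor has a
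unique equation \(t_1^i+ct_2^j\) with \(i,j\geq1\) and \(c\in\setC^*\).  So
the divisors through double points form strata with a factor \(\setC^*\)
and contribute nothing.  The other divisors form the product of the
\(d_u\)th symmetric powers of the curves \(E_u^\circ\).  By Macdonald's
formula, its Euler characteristic is the coefficient \(c(l')\) of
\(\prod_ut_u^{d_u}\) in \(\prod_u(1-t_u)^{-\chi(E_u^\circ)}\).

If \(c(l')\neq0\), then all \(d_u\geq0\), so \(l'\geq0\).  Thus every such
\(l'\) of class \(h\) has the form \(l'_h+a\) with \(a\geq0\), and
\(a\geq l\) is equivalent to \(l'\geq l\).  This in turn is equivalent to
\(l'_v\geq l_v\).  Indeed, as in \cite[Section~5]{Br}, the rational cycle
\(l'-(l'_v/l_v)\,l\) is supported on the curves \(E_u\) with \(u\neq v\)
and meets them non-positively, so it is effective.  Hence the left-hand
side integrates to
\[
  \sum_{[l']=h,\ l'_v<l_v}c(l').
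\]
On the other hand, \(\zeta_v(t)=\sum_{l'}c(l')\,[l']\,t^{l'_v}\).  This is
a polynomial by Lemma~\ref{lem:torsion}.  So for large \(k\), the sum above
is the coefficient of \(h\) in \(\zeta_v(1)\).
\end{proof}

\end{document}
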